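\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\allop}{\mathscr{B}}
\newcommand{\wcop}{\mathscr{W}}
\newcommand{\compactop}{\mathscr{K}}
\newcommand{\gideal}{\overline{\mathscr{G}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the Giesy--James theorem\\ for general index~$p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Bird, Jameson and Laustsen showed that $c_0$ is finitely representable
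in the James space~$J_p$ whenever $1<p<\infty$, the case $p=2$ being
due to Giesy and James. We give a one-page proof, which consists of an
explicit formula for the embedding, one estimate for the increments of
a triangular wave, and a telescoping sum. It treats all indices and
both scalar fields at once. We also give a direct derivation of their
application to closed ideals of operators on~$J_p$.\\[2mm]
2020 \emph{Mathematics Subject Classification:} Primary 46B07, 46B45;
Secondary 47L20.\\[2mm]
\emph{Key words and phrases:} James space, $p$-variation, finite
representability, H\"older condition, closed operator ideal.
\end{abstract}

\section{Introduction}

The purpose of this note is to show that almost isometric copies
of~$\ell_\infty^n$ in the James space~$J_p$ can be written down and
verified in a few lines. We start with the definitions, keeping the
notation of~\cite{bjl}.

Scalars may be real or complex, $\N=\{1,2,\ldots\}$ and
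$\N_0=\N\cup\{0\}$. Let $1<p<\infty$. Given a scalar sequence
$x=(x(j))_{j\in\N_0}$ and a finite set
$A=\{j_0<j_1<\cdots<j_l\}\subseteq\N_0$, put
\[ \nu_p(x,A)=\Bigl(\sum_{i=1}^l\bigl|x(j_i)-x(j_{i-1})\bigr|^p
   \Bigr)^{1/p}
   \qquad\text{and}\qquad \|x\|_{J_p}=\sup_A\nu_p(x,A). \]
The null sequences with $\|x\|_{J_p}<\infty$ form the
\emph{$p^{\text{th}}$ James space}~$J_p$, introduced
in~\cite{james} for $p=2$. It is a non-reflexive Banach space, and the
unit vectors $e_0,e_1,\ldots$ are a basis for it. We write $J_p^{(n)}$
for the span of $e_0,\ldots,e_n$.

To say that $c_0$ is \emph{finitely representable} in a Banach
space~$Y$ means that, for every $\epsilon\in(0,1)$, every
finite-dimensional subspace $F$ of~$c_0$ admits a linear map
$T\colon F\to Y$ with
\begin{equation}\label{eq:fr}
  1-\epsilon\le\|T\lambda\|\le1+\epsilon
  \qquad(\lambda\in F,\ \|\lambda\|=1).
\end{equation}
Only the spaces $F=\ell_\infty^n$ need be considered, because the
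coordinate truncations on~$c_0$ converge to the identity uniformly on
the unit ball of any such~$F$. Our subject is the following theorem,
due to Giesy and James~\cite{gj} for $p=2$ and to Bird, Jameson and
Laustsen~\cite[Theorem~1.1]{bjl} in general.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Over either scalar field, $c_0$ is finitely
representable in~$J_p$.
\end{theorem}

The proof in~\cite{bjl}, which follows the scheme of~\cite{gj}, adds
``stretched spiky vectors'' one at a time. At each stage it shows that
a full integer interval nearly attains the supremum defining the norm,
by modifying an optimal set~$A$ in four steps and keeping track of the
errors. In Section~\ref{sec:main} we use vectors of the same kind,
but we bound each increment separately: its $p^{\text{th}}$ power is
at most $(1+\epsilon)^p$ times the normalized length of the interval
over which it is taken. Since lengths add up, this deals with all
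sets~$A$ simultaneously. No induction and no comparison between
different sets~$A$ is needed, and complex scalars require no separate
argument.

The estimate that we use is classical. It is the standard way to prove
a H\"older condition for a lacunary series such as that of Weierstrass
(see Hardy~\cite{hardy}, and compare Ciesielski's
isomorphism~\cite{cie} between H\"older spaces and~$\ell_\infty$).
The closest earlier results on $p$-variation that we know concern
functions on~$[0,1]$. Lindenstrauss and Stegall~\cite{ls} stated that
a subsequence of the normalized Rademacher functions, whose primitives
are triangular waves, is equivalent to the basis of~$c_0$ in the James
function space. Argyros, Manoussakis and
Petrakis~\cite[Theorem~D]{amp} proved this in a setting which covers
every~$p$. Apatsidis, Argyros and Kanellopoulos~\cite{aak} obtain
copies of~$c_0$ by sorting intervals according to length and
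dominating variations by a measure, and both of these ideas are
present in rudimentary form below. Those results give isomorphic
copies of~$c_0$ along suitably extracted subsequences. One could reach
Theorem~\ref{thm:main} from them by discretization and James's
distortion theorem~\cite{james2}; our proof uses none of these results.

Theorem~\ref{thm:main} was applied in~\cite{bjl} to the Banach algebra
$\allop(J_p)$ of bounded operators on~$J_p$. Consider the reflexive
spaces
\[ G_p=\Bigl(\bigoplus_{n\in\N}\ell_\infty^n\Bigr)_{\ell_p}
   \qquad\text{and}\qquad
   J_p^{(\infty)}=\Bigl(\bigoplus_{n\in\N_0}J_p^{(n)}\Bigr)_{\ell_p}, \]
and let $\gideal_Z(J_p)$ be the norm-closure of the set of operators
on~$J_p$ that factor through a given space~$Z$. For $Z=\ell_p$ and
$Z=G_p$ this is an ideal, since $Z\oplus Z$ then embeds complementably
in~$Z$. The ideals of compact and weakly compact operators are denoted
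by $\compactop(J_p)$ and~$\wcop(J_p)$. Five of the six ideals below
were known from the work of Edelstein and Mityagin~\cite{em}, Loy and
Willis~\cite{lw} and Laustsen~\cite{lau}; the one associated
with~$G_p$ was added in~\cite[Theorem~1.2]{bjl}.

\begin{theorem}\label{thm:ideals}
Let $1<p<\infty$. Then
\[ \{0\}\subsetneq\compactop(J_p)\subsetneq\gideal_{\ell_p}(J_p)
   \subsetneq\gideal_{G_p}(J_p)\subsetneq\wcop(J_p)
   \subsetneq\allop(J_p). \]
\end{theorem}

To cover both theorems of~\cite{bjl}, we deduce this application in
Section~\ref{sec:ideals}, using only textbook facts. The proof of
Theorem~\ref{thm:main} does not depend on that section.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $p\in(1,\infty)$, $n\in\N$ and $\epsilon\in(0,1)$, and define $q$
by $1/p+1/q=1$. The triangular wave
$\phi(t)=\operatorname{dist}(t,2\Z)$ equals~$0$ at the even integers
and~$1$ at the odd integers, and it satisfies
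\begin{equation}\label{eq:wave}
  |\phi(t)-\phi(s)|\le\min\{1,|t-s|\}\qquad(s,t\in\R).
\end{equation}
Choose an even number $b\in\N$ so large that $b^{-1/p}$ and $b^{-1/q}$
are both at most~$\epsilon/n$. Put $m_k=b^{2k}$ and
\[ f_\lambda(t)=\sum_{k=1}^n\lambda_k\,m_k^{-1/p}\phi(m_kt)
   \qquad(\lambda\in\ell_\infty^n,\ t\in\R). \]

\begin{lemma}\label{lem:main}
Let $\lambda\in\ell_\infty^n$ be a unit vector, and choose $r$ with
$|\lambda_r|=1$. Then
\begin{equation}\label{eq:upper}
  |f_\lambda(t)-f_\lambda(s)|\le(1+\epsilon)(t-s)^{1/p}
\end{equation}
whenever $s<t$. If $s<t$ are consecutive integer multiples of~$1/m_r$,
then also
\begin{equation}\label{eq:lower}
  |f_\lambda(t)-f_\lambda(s)|\ge(1-\epsilon)(t-s)^{1/p}.
\end{equation}
\end{lemma}

Granting this for a moment, we obtain the theorem by
sampling~$f_\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $t_j=\min\{j/m_n,1\}$ and
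\[ (T\lambda)(j)=f_\lambda(t_j)\qquad(j\in\N_0). \]
Each $m_k$ is even, so $f_\lambda(1)=0$, and $T$ is a linear map
from~$\ell_\infty^n$ into $J_p^{(m_n)}\subseteq J_p$. Let $\lambda$
and~$r$ be as in the lemma. For any $A=\{j_0<\cdots<j_l\}$,
inequality~\eqref{eq:upper} gives
\[ \nu_p(T\lambda,A)^p\le(1+\epsilon)^p\sum_{i=1}^l
   (t_{j_i}-t_{j_{i-1}})\le(1+\epsilon)^p. \]
For the set of integers $A=\{im_n/m_r:0\le i\le m_r\}$, the sample
points are $0,1/m_r,\ldots,1$, so~\eqref{eq:lower} gives
$\nu_p(T\lambda,A)^p\ge m_r\cdot(1-\epsilon)^p/m_r=(1-\epsilon)^p$.
Thus $T$ satisfies~\eqref{eq:fr}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
With $h=t-s$, we have
\[ \frac{f_\lambda(t)-f_\lambda(s)}{h^{1/p}}=\sum_{k=1}^n\lambda_kd_k,
   \qquad\text{where}\qquad
   d_k=\frac{\phi(m_kt)-\phi(m_ks)}{(m_kh)^{1/p}}. \]
By~\eqref{eq:wave},
\begin{equation}\label{eq:key}
  |d_k|\le\min\bigl\{(m_kh)^{-1/p},\,(m_kh)^{1/q}\bigr\}\le1.
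\end{equation}
In particular $|d_k|\le\epsilon/n$ unless $b^{-1}<m_kh<b$. Since
$m_{k+1}=b^2m_k$, there is at most one such exceptional index~$k$.
Hence $\sum_k|d_k|\le1+\epsilon$, which proves~\eqref{eq:upper}.

If $s$ and $t$ are consecutive multiples of~$1/m_r$, then $m_rh=1$, so
the exceptional index is~$r$. Moreover $|d_r|=1$, because $m_rs$ and
$m_rt$ are consecutive integers. Hence
$|\sum_k\lambda_kd_k|\ge1-\sum_{k\ne r}|d_k|\ge1-\epsilon$, which
proves~\eqref{eq:lower}.
\end{proof}

\begin{remark}
The number $b$ can be chosen independently of~$n$. Let
$\theta=\min\{1/p,1/q\}$. By~\eqref{eq:key}, the sum of $|d_k|$ over
the non-exceptional indices is at most
$2\sum_{i\ge1}b^{-i\theta}=2/(b^\theta-1)$, so the proof works for
every even $b\ge(1+2/\epsilon)^{1/\theta}$. Thus one stretching
factor~$b^2$, depending only on $p$ and~$\epsilon$, serves at every
scale. The argument in~\cite{bjl} needs varying factors when $p>2$;
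see Remark~2.2 there.
\end{remark}

\section{Proof of Theorem~\ref{thm:ideals}}\label{sec:ideals}

As in~\cite{bjl}, the ideals will be distinguished by projections. We
write $Y\prec X$ if there are bounded operators $U\colon Y\to X$ and
$V\colon X\to Y$ with $VU=I_Y$, that is, if $Y$ is isomorphic to a
complemented subspace of~$X$. The second relation in the next lemma
comes from~\cite{cll} for $p=2$ and from~\cite{bjl} in general, and
the third from~\cite{em}.

\begin{lemma}\label{lem:chain}
For $1<p<\infty$, we have
$\ell_p\prec G_p\prec J_p^{(\infty)}\prec J_p$.
\end{lemma}

\begin{proof}
For the first relation, use one coordinate from each summand of~$G_p$.

Section~\ref{sec:main}, with $\epsilon=1/2$, provides integers
$N_1<N_2<\cdots$ and operators
$T_n\colon\ell_\infty^n\to J_p^{(N_n)}$ satisfying~\eqref{eq:fr}.
Applying the Hahn--Banach theorem to each coordinate of~$T_n^{-1}$, we
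obtain a left inverse of~$T_n$ of norm at most~$2$. Taking direct sums
gives the second relation.

For the third, divide $\N_0$ into consecutive blocks
$\{a_n,\ldots,a_n+n+1\}$, where $n\in\N_0$. For
$x=(x_n)\in J_p^{(\infty)}$, $y\in J_p$ and $0\le j\le n+1$, set
\[ (Ux)(a_n+j)=x_n(j)\qquad\text{and}\qquad
   (Vy)_n(j)=y(a_n+j)-y(a_n+n+1). \]
Then $VUx=x$. The norm of $(Vy)_n$ is the maximum of $\nu_p(y,A)$ over
subsets~$A$ of block~$n$, so $\|V\|\le1$. Since $|x_n(j)|\le\|x_n\|$,
the sequence $Ux$ is null, and a term of $\nu_p(Ux,A)^p$ which passes
from block~$m$ to a later block~$n$ is at most
$2^{p-1}(\|x_m\|^p+\|x_n\|^p)$. Each block occurs in at most two such
terms, and the terms within block~$n$ total at most~$\|x_n\|^p$. Hence
$\|U\|^p\le1+2^p$.
\end{proof}

The main task is to show that $J_p^{(\infty)}\not\prec G_p$. The
corresponding step in~\cite{bjl} relies on the theorem of Johnson and
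Tzafriri~\cite{jt} that quasi-reflexive spaces fail to have local
unconditional structure. We work directly with an interchange of
limits instead. This idea is not new: it underlies the usual proof of
that theorem for~$J_2$, as explained by
Towsner~\cite[Section~2]{towsner}.

We need two standard facts (see~\cite[Sections~1.b and~1.c]{lt}).
First, weakly Cauchy sequences in~$L_1(\mu)$ converge weakly. Second,
if $w$ is a non-zero positive element of a real Banach lattice~$L$,
then by Kakutani's theorem $\{x\in L:|x|\le cw\text{ for some }c>0\}$
can be identified as a vector lattice with~$C(\Omega)$ for some compact
Hausdorff space~$\Omega$, with $w$ corresponding to the constant
function~$1$.

\begin{lemma}\label{lem:limits}
Let $L$ be a real Banach lattice, and let $(u_j)$ and $(g_i)$ be weakly
Cauchy sequences in the Banach spaces $L$ and~$L^*$, respectively. Then
\[ \lim_i\lim_j g_i(u_j)=\lim_j\lim_i g_i(u_j). \]
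\end{lemma}

\begin{proof}
The two sequences are bounded and have weak$^*$ limits in $L^{**}$
and~$L^*$, respectively, so both iterated limits exist. After
subtracting its limit, we may suppose that $(g_i)$ is weak$^*$-null.
We must then show that the left-hand side is~$0$.

Apply Kakutani's theorem to $w=\sum_j2^{-j}|u_j|$, which we may assume
is non-zero. Each $u_j$ belongs to~$C(\Omega)$, and each $g\in L^*$
acts on~$C(\Omega)$ as a Radon measure~$\mu_g$ with
\begin{equation}\label{eq:measure}
  \int|x|\,d|\mu_g|=\sup\{g(y):y\in C(\Omega),\ |y|\le|x|\}
  \le\|g\|\,\|x\|_L\qquad(x\in C(\Omega)).
\end{equation}
Let $\mu=\sum_i2^{-i}|\mu_{g_i}|$. By~\eqref{eq:measure}, the natural
map from $(C(\Omega),\|\cdot\|_L)$ to~$L_1(\mu)$ is bounded. Hence
$(u_j)$ is weakly Cauchy in~$L_1(\mu)$ and has a weak limit~$u$ there.

For $g$ in the linear span~$E$ of the~$g_i$, the measure $\mu_g$ has a
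bounded density~$\rho_g$ with respect to~$\mu$, so
$\rho_gu_j\to\rho_gu$ weakly in~$L_1(\mu)$. Put $v=1+|u|$.
Using~\eqref{eq:measure} with $x=w$ and $x=u_j$, we obtain
\[ \int|\rho_g|v\,d\mu\le\|g\|\Bigl(\|w\|_L+\sup_j\|u_j\|_L\Bigr)
   \qquad(g\in E). \]
Thus $g\mapsto\rho_gv$ is a bounded linear map from $E$ to~$L_1(\mu)$,
and so $(\rho_{g_i}v)$ converges weakly to some $\psi\in L_1(\mu)$.
For every $x\in C(\Omega)$ we have
$\int\psi x/v\,d\mu=\lim_ig_i(x)=0$, whence $\psi=0$. As $u/v$ is
bounded, it follows that
\[ \lim_i\lim_jg_i(u_j)=\lim_i\int\rho_{g_i}u\,d\mu
   =\int\psi u/v\,d\mu=0. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:notcompl}
For $1<p<\infty$, we have $J_p^{(\infty)}\not\prec G_p$.
\end{proposition}

\begin{proof}
Otherwise there are a constant $C$ and operators
$U_n\colon J_p^{(n)}\to G_p$ and $V_n\colon G_p\to J_p^{(n)}$, of norm
at most~$C$, with $V_nU_n=I$ for all $n\in\N_0$. Let $L$ be the space
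of bounded sequences $y=(y_n)$ in~$G_p$, with the supremum norm. It is
a real Banach lattice in the coordinatewise order; in the complex case
we order real and imaginary parts separately. Let
$s_j=e_0+\cdots+e_j$, take a free ultrafilter~$\mathscr U$ on~$\N_0$,
and define $u_j\in L$ and $g_i\in L^*$, all of norm at most~$C$, by
\[ u_j=(U_ns_{\min\{j,n\}})_{n\in\N_0}\qquad\text{and}\qquad
   g_i(y)=\lim_{n\to\mathscr U}\operatorname{Re}\,(V_ny_n)(i). \]
Then $g_i(u_j)=s_j(i)$, which is $1$ for $i\le j$ and $0$ for $i>j$.
This will contradict Lemma~\ref{lem:limits} once we know that both
sequences are weakly Cauchy.

Whenever $j_1<k_1<\cdots<j_m<k_m$, we have
\[ \Bigl\|\sum_{r=1}^m(u_{k_r}-u_{j_r})\Bigr\|\le C(2m)^{1/p}
   \qquad\text{and}\qquad
   \Bigl\|\sum_{r=1}^m(g_{k_r}-g_{j_r})\Bigr\|\le Cm^{1-1/p}. \]
The first bound holds because the indicator function of a union of at
most $m$ finite intervals has $J_p$-norm at most~$(2m)^{1/p}$, and the
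second follows from H\"older's inequality. If either sequence were not
weakly Cauchy, some norm-one functional would oscillate along it. There
would then be $\delta>0$ such that, for every~$m$, a suitable choice
of indices makes the corresponding norm at least~$\delta m$. This is
impossible, as both bounds are~$o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Since $J_p$ has a basis, its compact operators are limits of
finite-rank operators, and these factor through~$\ell_p$. The next two
inclusions hold because $\ell_p\prec G_p$ and $G_p$ is reflexive.
Clearly $\compactop(J_p)\ne\{0\}$, and $\wcop(J_p)\ne\allop(J_p)$
because $J_p$ is not reflexive.

For each $Y\in\{\ell_p,G_p,J_p^{(\infty)}\}$, Lemma~\ref{lem:chain}
gives $U\colon Y\to J_p$ and $V\colon J_p\to Y$ with $VU=I_Y$; put
$P_Y=UV$. Then
\[ P_{\ell_p}\in\gideal_{\ell_p}(J_p)\setminus\compactop(J_p),\qquad
   P_{G_p}\in\gideal_{G_p}(J_p),\qquad
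   P_{J_p^{(\infty)}}\in\wcop(J_p). \]
Suppose that $P_Y\in\gideal_Z(J_p)$. Then some operator $R$ which
factors through~$Z$ satisfies $\|I_Y-VRU\|=\|V(P_Y-R)U\|<1$, so $VRU$
is invertible, and therefore $Y\prec Z$. Now $G_p\not\prec\ell_p$,
since $\ell_p$ has finite cotype while $G_p$ contains every
$\ell_\infty^n$ isometrically, and $J_p^{(\infty)}\not\prec G_p$ by
Proposition~\ref{prop:notcompl}. Hence
$P_{G_p}\notin\gideal_{\ell_p}(J_p)$ and
$P_{J_p^{(\infty)}}\notin\gideal_{G_p}(J_p)$, so all the inclusions
are proper.
\end{proof}

\end{document}
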